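\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\beg}{{\triangleright}}
\newcommand{\fin}{{\triangleleft}}
\newcommand{\EPP}{Erd\H{o}s-P\'osa property}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}

\title{Regular path constraints and the \EPP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a regular language. We consider the paths in a labelled undirected graph that spell a word of $L$. Examples are $A$-$B$-paths, long $A$-paths and the $A$-paths of a given weight in a finite group. We show that it is undecidable, and in fact $\Pi^0_3$-complete, whether these paths have the \EPP. We also describe how their optimal hitting set function can grow. It can be of order $k^\beta$ precisely for the left-computable reals $\beta\geq 1$, and it can be finite without having a computable upper bound.

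The results follow from a universality theorem: every recursively enumerable family of packing and covering problems is simulated by the paths of a single regular language.
\end{abstract}

\section{Introduction}
The theorems of Menger and of Gallai \cite{Gal} bound the number of vertices needed to meet all $A$-$B$-paths, or all $A$-paths, in terms of the maximum number of disjoint such paths. A kind of path that admits any such bound is said to have the \emph{\EPP}. Which constraints on paths are compatible with this property?

Wollan \cite{Wol} proved it for the $A$-paths of non-zero weight in an Abelian group. Bruhn, Heinlein and Joos \cite{BHJ} proved it for long and for even $A$-paths, and found that it fails for many other modular constraints. Ulmer \cite{Ulm} and Thomas and Yoo \cite{TY} characterized the Abelian groups whose zero $A$-paths have the property. Kwon and Yoo \cite{KY} extended this to any set of allowed weights in a finite Abelian group, and showed that the half-integral version holds for all such sets. Each of these characterizations is a short condition that can be checked in finite time. In this paper we ask how far characterizations of this kind can go.

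As long as the group is finite, all these constraints can be tested by a finite automaton that walks along the path. So let the vertices and edges of a graph $G$ be labelled with letters of a finite alphabet, and let $L$ be a regular language. A path $v_0e_1v_1\ldots e_rv_r$ is an \emph{$L$-path} if its labels, read in one of the two directions, form a word of $L$. Write $\nu_L(G)$ for the maximum number of disjoint $L$-paths and $\tau_L(G)$ for the minimum number of vertices meeting all $L$-paths. The optimal hitting set function is
\[
f_L(k)=\sup\{\tau_L(G):\nu_L(G)\leq k\},
\]
and the $L$-paths have the \EPP\ if $f_L(k)$ is finite for every $k$.

A function $g$ is \emph{superadditive} if $g(j+k)\geq g(j)+g(k)$. It is \emph{lower semicomputable} if the set of pairs of integers $(k,t)$ with $g(k)\geq t$ is recursively enumerable. It is easy to see that $f_L$ has both properties. Our main theorem says that little else restricts its growth.

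\begin{theorem}\label{main}
For every regular language $L$, the function $f_L$ is superadditive and lower semicomputable. Conversely, let $g:\N\to\N\cup\{\infty\}$ be superadditive and lower semicomputable.
\begin{enumerate}[\rm (i)]
\item If $g$ is finite and $g(2k)=O(g(k))$, then there is a regular language $L$ with $f_L=\Theta(g)$.
\item If $g(k)\geq\binom{3k+1}{3}$ for all $k$, then there is a regular language $L$ with
\[
g(k)\leq f_L(k)\leq k\,(g(k)+20)\quad\text{for all }k\geq 2.
\]
An automaton for $L$ can be computed from a program that enumerates the pairs $(k,t)$ with $g(k)\geq t$.
\end{enumerate}
\end{theorem}

Consequently, no checkable characterization covers all regular constraints.

\begin{corollary}\label{undec}
Given a finite automaton for $L$, it is undecidable whether the $L$-paths have the \EPP. More precisely, this problem is $\Pi^0_3$-complete.
\end{corollary}

The definition of the property has the form ``for every $k$ there is a $t$ such that for every $G$''. By the corollary, no equivalent condition with a decidable matrix has fewer alternations of quantifiers.

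We know of no earlier regular language for which $f_L$ was shown to be finite but not linear. Theorem~\ref{main} provides the orders $k\log\log k$ and $k^\pi$, for example. A real number $\beta$ is \emph{left-computable} if the rationals below it can be enumerated.

\begin{corollary}\label{growth}
For a real $\beta\geq 1$, there is a regular language $L$ with $f_L=\Theta(k^\beta)$ if and only if $\beta$ is left-computable. There is also a regular language whose paths have the \EPP\ but no computable hitting set function.
\end{corollary}

The $L$-paths have the \emph{$1/c$-integral} \EPP\ if $\tau_L(G)$ is bounded in terms of the largest size of a multiset of $L$-paths that uses every vertex at most $c$ times. Gollin et al.\ \cite{GHKOY} remark that they know no natural example in which this fails for $c=2$ and holds for a larger $c$. For regular constraints, all values of $c$ are different.

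\begin{corollary}\label{cong}
For every $c\geq 1$, there is a regular language whose paths have the $1/(c+1)$-integral but not the $1/c$-integral \EPP. Moreover, no algorithm distinguishes the regular languages with $f_L(k)\leq 21k$ from those that fail the $1/c$-integral \EPP\ for every $c$.
\end{corollary}

All of this rests on the following structural result. The \emph{nerve} of a family of paths is the simplicial complex that records which of them have a common vertex. An \emph{unfolding} of a complex $K$ is a complex that looks like a part of $K$ around each of its vertices. Precise definitions are given in Section~\ref{prelim}.

\begin{theorem}\label{univ}
Let $\cC$ be a recursively enumerable class of finite simplicial complexes. From a program that enumerates $\cC$ one can compute a regular language $L$ such that
\begin{itemize}
\item every member of $\cC$ is the nerve of the $L$-paths in some labelled graph, and
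\item every labelled graph $G$ has a set $X$ of at most $20\,\nu_L(G)$ vertices such that each component of the nerve of the $L$-paths in $G-X$ is a single vertex or an unfolding of a member of $\cC$.
\end{itemize}
\end{theorem}

The second statement is the difficult one, since it concerns all labelled graphs. Our language describes two kinds of paths, good and bad. The bad paths can be met by $20\,\nu_L(G)$ vertices. Each good path carries a word that should name a vertex of a complex in $\cC$, which an automaton cannot check. In the absence of bad paths, however, two good paths that meet once must weave through each other from beginning to end. Their common vertices then spell a computation that checks both names.

Forcing a computation by local rules is the classical method of tiling problems \cite{Ber}. Theorem~\ref{main} is in the spirit of the description of the entropies of subshifts of finite type by Hochman and Meyerovitch \cite{HM}. Part (ii) uses the theorem of Bria\'nski, Davies and Walczak \cite{BDW} on $\chi$-bounding functions. Paths with regular constraints are well known in database theory, where one studies the complexity of finding such a path \cite{BBG} or of destroying all such walks \cite{AGMM,BSL}.

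\section{Preliminaries}\label{prelim}
Graphs are finite, simple and undirected, and paths do not repeat vertices. We write $\N=\{1,2,\ldots\}$. Logarithms without a base are natural.

\subsection{Paths}
An \emph{$A$-path} joins two distinct vertices of $A$ and has no interior vertex in $A$.

\begin{theorem}[Gallai \cite{Gal}]\label{gallai}
If a graph does not contain $k+1$ disjoint $A$-paths, then some set of at most $2k$ vertices meets all its $A$-paths.
\end{theorem}

\subsection{Complexes and Unfoldings}
A \emph{complex} $K$ is a family of subsets of a finite set $V(K)$, called \emph{faces}, that contains all singletons and is closed under taking subsets. The faces of size two are its \emph{edges}. Neighbours, components and independent sets refer to the graph formed by these edges. Let $\alpha(K)$ be the largest size of an independent set, and let $\theta(K)$ be the least number of faces that cover $V(K)$.

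The \emph{nerve} of the $L$-paths in $G$ has these paths as its vertices, and a set of paths is a face if they have a common vertex. If $K$ is this nerve, then
\[
\nu_L(G)=\alpha(K)\quad\text{and}\quad\tau_L(G)=\theta(K).
\]
A complex $U$ is an \emph{unfolding} of $K$ if there is a map $\varphi:V(U)\to V(K)$ such that
\begin{enumerate}[(U1)]
\item every face of $U$ is mapped injectively onto a face of $K$, and
\item if $S$ consists of a vertex of $U$ and some of its neighbours, and $\varphi(S)$ is a face of $K$, then $S$ is a face of $U$.
\end{enumerate}

\subsection{Names and Runs}
Let $\Omega=\{\beg,\fin,\square,0,1,+,-\}$. Let $K$ be a complex on $\{1,\ldots,m\}$, and list all subsets of this set in lexicographic order as $W_1,\ldots,W_r$. For a vertex $a$ of $K$, a \emph{name} of $(K,a)$ is a word
\[
\beg\; u_1\ldots u_r\; u_{r+1}\ldots u_{2r}\;\square\ldots\square\;\fin
\]
with any number of letters $\square$. For $1\leq i\leq r$, we set $u_i=1$ if $W_i$ is a face containing $a$, and $u_i=0$ otherwise. We set $u_{r+i}=+$ if $W_i$ is a face, and $u_{r+i}=-$ otherwise. A name determines $K$ and $a$. Letters are always numbered from $0$.

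Let $\Omega_2$ be the set of pairs $c=(c_1,c_2)$ of letters that are equal or both in $\{0,1\}$. Suppose we are given a finite alphabet $\Delta$ and regular languages $I,J\subseteq\Delta^*$ and $T_c\subseteq(\Delta\times\Delta)^*$ for $c\in\Omega_2$. Let $u,v\in\Omega^n$ satisfy $(u_i,v_i)\in\Omega_2$ for all $i$. A \emph{run} for $(u,v)$ is a sequence $\zeta_0,\ldots,\zeta_n$ of words over $\Delta$, all of the same length $w\geq 2$, such that
\[
\zeta_0\in I,\qquad (\zeta_i,\zeta_{i+1})\in T_{(u_i,v_i)}\ \text{ for }0\leq i<n,\qquad \zeta_n\in J.
\]
Here a pair of words of equal length is read as a word of pairs. The next lemma is the usual encoding of a computation by its configurations.

\begin{lemma}\label{runs}
From a program that enumerates $\cC$ one can compute $\Delta$, $I$, $J$ and the $T_c$ such that:
\begin{enumerate}[\rm (a)]
\item if $(u,v)$ has a run, then $u$ and $v$ are names of $(K,a)$ and $(K,b)$ for some $K\in\cC$ and some edge $ab$ of $K$;
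\item if $K\in\cC$ and $n$ is large enough, then for every edge $ab$ of $K$ the names of length $n$ of $(K,a)$ and $(K,b)$ have a run.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a one-tape Turing machine that accepts exactly the pairs of names described in (a), with the letters $\beg,\square,\fin$ removed. A word $\zeta_i$ describes a tape with $w$ squares, a head position and a finite control state. The language $I$ describes an empty tape.

The control insists that the input consists of $(\beg,\beg)$, then pairs over $\{0,1,+,-\}$, then pairs $(\square,\square)$, and finally $(\fin,\fin)$. Each pair over $\{0,1,+,-\}$ is copied to the next square. Each pair $(\square,\square)$ makes the machine perform one move, or do nothing if it has accepted. The language $J$ demands that the input is complete and the machine has accepted. Each step alters a bounded number of adjacent squares, so the $T_c$ are regular. This gives (a). For (b), note that $K$ has finitely many edges, and choose $n$ and $w$ large enough for the computations on all of them.
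\end{proof}

\section{Universality Theorem}
In this section we prove Theorem~\ref{univ}. Fix $\cC$ and the languages of Lemma~\ref{runs}.

\subsection{Good paths}
A good path will be divided into numbered strands. Two good paths that meet will share a sequence of rows of vertices, and each row will lie on one strand of either path. The numbers of these strands follow one of two lists, repeated with shifts by $(5,5)$. The \emph{short list} is
\[
(0,2),\,(0,3),\,(1,3),\,(1,4),\,(2,4),\,(2,5),\,(3,5),\,(3,6),\,(4,6),\,(4,7).
\]
The \emph{long list} is obtained by inserting, directly after $(3,5)$, the eight entries
\[
(3,4),\,(4,4),\,(4,3),\,(3,3),\,(3,4),\,(4,4),\,(4,5),\,(3,5).
\]
In both lists, the step from entry $j$ to entry $j+1$ changes one coordinate by $\pm1$. It keeps the first coordinate if $j$ is odd and the second if $j$ is even. The step from the last entry $(4,7)$ to $(0,2)+(5,5)$ follows the same rule.

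Assign the long list to $c=(1,1)$ and the short list to every other $c\in\Omega_2$, and let $\ell(c)\in\{10,18\}$ be the length of the list. A \emph{type} is a pair $t=(c,j)$ with $1\leq j\leq\ell(c)$. Its \emph{position} $(p_1(t),p_2(t))$ is entry $j$ of the list of $c$. There is one further type $\bot$, which has no position. We write $t\to t'$ in the following cases:
\begin{itemize}
\item $(c,j)\to(c,j+1)$ for $j<\ell(c)$;
\item $(c,\ell(c))\to(c',1)$ for $c\neq(\fin,\fin)$ and $c'\neq(\beg,\beg)$;
\item $\bot\to((\beg,\beg),1)$ and $((\fin,\fin),10)\to\bot$.
\end{itemize}

Vertex labels divide the vertices into \emph{cells}, \emph{marks} and \emph{plain vertices}. The label of a cell consists of a type, a letter of $\Delta$, and one of the flags \emph{first}, \emph{middle}, \emph{last}. A \emph{row} is a sequence of $w\geq2$ cells of one type, flagged according to their place in the sequence. Its \emph{content} is the word in $\Delta^w$ formed by their letters.

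A \emph{slot} is a path $x_1y_1x_2y_2\ldots x_wy_w$ that interleaves a row $x_1,\ldots,x_w$ of type $t$ and content $\zeta$ with a row $y_1,\ldots,y_w$ of type $t'$ and content $\zeta'$. We require that $t\to t'$, and that
\begin{itemize}
\item $(\zeta,\zeta')\in T_c$ if $t=(c,1)$, and $\zeta=\zeta'$ otherwise;
\item $\zeta\in I$ if $t=\bot$, and $\zeta\in J$ if $t'=\bot$.
\end{itemize}
The slot has \emph{role} $1$ if $t=(c,j)$ with $j$ odd, and role $2$ otherwise. Thus a row of a type other than $\bot$ is the first row of a slot in one role, and the second row in the other role. The type $\bot$ occurs only in role $2$.

Let $u=u_0\ldots u_{n-1}\in\Omega^n$ begin with $\beg$, end with $\fin$, and contain these two letters nowhere else. A \emph{good path carrying $u$} is a labelled path of the following form.

It contains marks $m_0,\ldots,m_{5n+3}$ in this order, of which $m_0$ and $m_{5n+3}$ are its endvertices. The label of $m_\sigma$ records the \emph{residue} $\sigma\bmod 5$ and whether $m_\sigma$ is the first or last mark. If $\sigma=5i$ with $i<n$, it also records $u_i$. Marks of residue $4$ are \emph{hubs}, and $m_{5i+4}$ is \emph{hub $i$} of the path. Note that all hubs have the same label.

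The subpath from $m_\sigma$ to $m_{\sigma+1}$ is \emph{strand $\sigma$}. Its interior consists of plain vertices and slots in alternation, beginning and ending with a plain vertex. The number of slots is arbitrary and may be zero. Their location is restricted as follows:
\claim{place}{If a slot of role $s$ on strand $\sigma$ has a row of type $t=(c,j)$, then $\sigma=5i+p_s(t)$ for some $i$ with $0\leq i<n$ and $u_i=c_s$.}
We call $i$ the \emph{index} of this row on the path, and we say that the path has role $s$ at the cells of the slot.

Finally, the label of an edge records the labels of its earlier and its later end, which always differ. It also records a residue and a role. The residue is that of the number of its strand. The role is that of the slot containing an end of the edge, or $0$ if there is no such slot.

The words of good paths form a regular language. To check \eqref{place}, an automaton only needs the labels of the last ten marks it has passed.

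In any labelled graph, an \emph{arc} is an edge whose label records the labels of its ends correctly. The label then determines its direction. A directed path is \emph{straight} at an interior cell if its two arcs at this cell have the same role. A \emph{lane} of residue $\rho\in\Z_5$ is a directed path of arcs of residue $\rho$ from a mark of residue $\rho$ to a mark of residue $\rho+1$ that contains no other mark and is straight at all cells. Every strand of a good path is a lane.

\subsection{Bad paths}
Let $\rho\in\Z_5$. A \emph{$\rho$-step} is an arc of role $3-s$, where $s\in\{1,2\}$, that joins cells of types $t,t'\neq\bot$ with
\[
\{p_s(t),p_s(t')\}\equiv\{\rho,\rho+1\}\pmod 5.
\]
A \emph{$\rho$-arc} is a $\rho$-step or an arc of residue $\rho$ or $\rho+1$. The \emph{$\rho$-roots} are the hubs if $\rho\in\{2,3,4\}$, and the marks of residue $\rho+1$ if $\rho\in\{0,1\}$. So among three marks of residues $\rho,\rho+1,\rho+2$, exactly one is a $\rho$-root.

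A path is \emph{bad} if it has one of the following forms.
\begin{enumerate}[(B1)]
\item It consists of two arcs with a common tail $y$ or a common head $y$, where $y$ is not a hub. If $y$ is a cell, the two arcs have the same role.
\item It is a path $y'xyzy''$ in which $y$ is a cell, $yxy'$ consists of arcs of role $1$, and $yzy''$ consists of arcs of role $2$. Either all four arcs point away from $y$ and $y$ is not last, or all point towards $y$ and $y$ is not first.
\item It is the union of two lanes of residue $4$ that start in the same hub, or of two lanes of residue $3$ that end in the same hub.
\item It is a directed path from a mark of residue $\rho$ through a mark of residue $\rho+1$ to a mark of residue $\rho+2$, with no other marks. It has a subpath $yxy'$, its \emph{detour}, that consists of two $\rho$-steps of role $3-s$, where $y$ and $y'$ have the same type and $y$ is not last. The arc entering $y$ and the arc leaving $y'$ have role $s$, and the path is straight at all cells other than $y$ and $y'$. Outside the detour, its arcs have residue $\rho$ before the middle mark and $\rho+1$ after it.
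\item It consists of $\rho$-arcs, in any directions, and joins two distinct $\rho$-roots.
\end{enumerate}
In (B1) and (B3) the two arcs or lanes meet only in the stated vertex. All five conditions are regular. Let $L$ be the language of all words of good and bad paths.

We will use (B2), (B3) and (B4) in the same way. If a graph has no bad path, then every walk with one of these words has to repeat a vertex.

\begin{lemma}\label{hit}
In every labelled graph $G$, some set of at most $20\,\nu_L(G)$ vertices meets all bad paths.
\end{lemma}

\begin{proof}
Let $k=\nu_L(G)$. The paths (B1) and (B2) have at most five vertices. So a maximal disjoint family of them has at most $5k$ vertices, and these meet them all.

Every other bad path consists, for some $\rho$, of $\rho$-arcs and contains a $\rho$-root; for (B3) take $\rho=3$. Fix $\rho$, and let $G_\rho$ be the graph formed by the $\rho$-arcs. By (B5) and Theorem~\ref{gallai}, we can delete at most $2k$ vertices so that each remaining component of $G_\rho$ has at most one $\rho$-root. At most $k$ of these components contain a bad path, and we delete their roots too. Doing this for all five values of $\rho$ costs at most $15k$ vertices.
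\end{proof}

\subsection{Two good paths}
The next lemma is the main step of the proof.

\begin{lemma}\label{meet}
Let $G$ have no bad path. Let $P$ and $Q$ be distinct good paths in $G$ that intersect, and let them carry $u$ and $v$. Then:
\begin{enumerate}[\rm (a)]
\item $u$ and $v$ have the same length, and $(u,v)$ or $(v,u)$ has a run;
\item $P$ and $Q$ have no common edge, and every common vertex is a hub or a cell at which they have different roles;
\item if $u_i=v_i=1$, then hub $i$ of $P$ is hub $i$ of $Q$, and every common hub is of this form.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a common cell at which $P$ and $Q$ have different roles a \emph{crossing}. The hubs cut each good path into \emph{segments}. We first observe:
\claim{same}{If a common vertex $y$ is neither a hub nor a crossing, then the segments of $P$ and $Q$ that contain $y$ are equal.}
Indeed, the label of $y$ shows whether a good path has an arc leaving $y$, and whether it has one entering $y$. By (B1), both paths use the same arcs at $y$. The other ends of these arcs are then common vertices and not crossings, so we can continue until we reach a hub or an endvertex.

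\claim{trigger}{If $P$ and $Q$ leave a common hub by different arcs, then their strands that start in this hub have a crossing in common. The same holds for the strands that end in a common hub.}
By (B3), the two strands have a second common vertex. It is not a hub, so by \eqref{same} it is a crossing.

If there were no crossing, then by \eqref{same} and \eqref{trigger} the paths would use the same arcs at every common vertex, and so they would be equal. Hence there is a crossing. Choose any one, and assume by symmetry that $P$ has role $1$ and $Q$ has role $2$ there. Call a row \emph{common} if it is a row of a slot of role $1$ in $P$ and of a slot of role $2$ in $Q$. We claim:
\claim{zip}{Every cell $y$ at which $P$ has role $1$ and $Q$ has role $2$ lies in a common row.}
Suppose that $y$ is not last. Then $P$ continues as $yxy'$ and $Q$ as $yzy''$, where $y'$ and $y''$ are the next cells of the respective rows. One of $x,z$ has a type that precedes the type of $y$, and the other has a type that follows it. These three types are distinct. So $y'xyzy''$ is a path (B2) unless $y'=y''$. The same argument applies backwards if $y$ is not first. Induction in both directions proves \eqref{zip}.

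\claim{next}{Let $Y$ be a common row that forms a slot of $P$ or of $Q$ with a row $Y'$ whose type is not $\bot$. Then $Y'$ is common too. In passing from $Y$ to $Y'$, the indices on $P$ and on $Q$ change by the same amount.}
Let $t$ and $t'$ be the types of $Y$ and $Y'$. Let $R\in\{P,Q\}$ contain the slot, and let $R'$ be the other path. Let $R'$ have role $s$ at $Y$, and let $Y$ lie on its strand $\sigma=5i+p_s(t)$. We specify the strand $\sigma'$ of $R'$ on which we expect to find $Y'$.
\begin{itemize}
\item If $t=(c,j)$ and $t'=(c,j\pm1)$, put $\sigma'=5i+p_s(t')$.
\item If $t=(c,\ell(c))\to t'=(c',1)$, then $s=1$ and $\sigma=5i+4$. Put $\sigma'=5i+5$.
\item If $t'=(c',\ell(c'))\to t=(c,1)$, then $s=1$ and $\sigma=5i$. Put $\sigma'=5i-1$. Here $c\neq(\beg,\beg)$, so $i\geq1$ by \eqref{place}.
\end{itemize}
In each case $R'$ has a strand $\sigma'$, and we have $\sigma'=\sigma\pm1$ and $\sigma'\equiv p_s(t')\pmod5$.

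Let $y_1,y_2$ be the first two cells of $Y$. Then $R$ contains a subpath $y_1xy_2$ with $x\in Y'$, and $R'$ contains a subpath $y_1zy_2$. In the union of the strands $\sigma$ and $\sigma'$ of $R'$, replace $y_1zy_2$ by $y_1xy_2$. The result is a path (B4) unless $x$ lies on one of these two strands. So it does.

If $R'$ had the same role at $x$ as $R$, then by \eqref{same} they would also have the same role at $y_1$, which is false. So $R'$ has role $s$ at $x$, and \eqref{place} puts $x$ on strand $\sigma'$. By \eqref{zip}, the row $Y'$ is common. In the three cases above, both indices change by $0$, $1$ and $-1$ respectively. This proves \eqref{next}.

Start with the common row through the chosen crossing, and apply \eqref{next} forwards and backwards as long as possible. With each forward step, the pair consisting of the index and the number $j$ of the type increases lexicographically. So we obtain a finite \emph{chain} of common rows whose types satisfy
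\[
\bot\to t_1\to\cdots\to t_r\to\bot.
\]
Since $t_1=((\beg,\beg),1)$, the first row has index $0$ on both paths by \eqref{place}. Hence every row of the chain has the same index on both paths. As $t_r=((\fin,\fin),10)$, the words $u$ and $v$ have the same length $n$. For $0\leq i<n$, the rows of index $i$ in the chain have the types $((u_i,v_i),j)$, one for each possible $j$. Let $\zeta_i$ be the content of the first row of index $i$, and let $\zeta_n$ be the content of the last row. By the definition of slots, $\zeta_0,\ldots,\zeta_n$ is a run for $(u,v)$. This proves (a).

The chain meets each of the strands $0,\ldots,5n-1$ of $P$, so every segment of $P$ contains a crossing. Thus no segment of $P$ is a segment of $Q$, and by \eqref{same} all common vertices are hubs or crossings. A common edge would have an end that is neither. This proves (b).

Let $u_i=v_i=1$. Then the chain has a row of index $i$ and position $(3,3)$, so the strands $5i+3$ of $P$ and $Q$ intersect. Their union is connected, consists of $3$-arcs, and contains hub $i$ of either path. By (B5), these hubs are equal.

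Conversely, consider a common hub. By (b) and \eqref{trigger}, the strands that start in it have a crossing in common. The crossing chosen above was arbitrary, so this one also lies in a chain, possibly with the roles of $P$ and $Q$ exchanged. Its row therefore has the same index $i$ on both paths. Both coordinates of its position are congruent to $4$ modulo $5$, so the position is $(4,4)$. This occurs only in the long list. Hence $u_i=v_i=1$, and the hub is hub $i$ of both paths. This proves (c).
\end{proof}

\subsection{Realizing a complex}

\begin{lemma}\label{real}
Every $K\in\cC$ is the nerve of the $L$-paths in some labelled graph.
\end{lemma}

\begin{proof}
Choose $n$ as in Lemma~\ref{runs}(b), and let $u^a$ be the name of length $n$ of $(K,a)$. For each vertex $a$ we build a good path $P_a$ carrying $u^a$. We begin with disjoint paths that have no slots.

For each edge $ab$ of $K$ with $a<b$, take a run $\zeta_0,\ldots,\zeta_n$ for $(u^a,u^b)$ and put $c^i=(u^a_i,u^b_i)$. For every $0\leq i<n$ and $1\leq j\leq\ell(c^i)$, create a new row of type $(c^i,j)$. Its content is $\zeta_i$ if $j=1$, and $\zeta_{i+1}$ otherwise. Order these rows by $(i,j)$, and add rows of type $\bot$ with contents $\zeta_0$ and $\zeta_n$ at the two ends. Any two consecutive rows form a slot, and the roles of these slots alternate. Insert the slots of role $1$ into $P_a$ and those of role $2$ into $P_b$, together with new plain vertices. Do this so that, in role $s$, the row $(i,j)$ lies on strand $5i+p_s(c^i,j)$. This is possible since the two rows of a slot of role $s$ are assigned to the same strand.

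Finally, for each $i$, identify hub $i$ of all paths $P_a$ with $u^a_i=1$. Call the resulting graph $G$. The $P_a$ are edge-disjoint good paths with union $G$. Each cell lies on one path, or on two paths that form an edge of $K$. The paths through a hub form a face of $K$, and every non-empty face occurs in this way. So the nerve of the $P_a$ is $K$. We claim:
\claim{nobad}{The graph $G$ contains no bad path.}

There is no path (B1) by construction. In a walk of the form (B2), both $y'$ and $y''$ are the same neighbour of $y$ in its row, so it is not a path.

Every lane in $G$ is a strand of some $P_a$. If $P_a$ and $P_b$ share hub $i$, then $ab$ is an edge of $K$ and $c^i=(1,1)$. The long list contains the positions $(3,3)$, $(3,4)$, $(4,3)$ and $(4,4)$. Hence:
\claim{block}{Each strand of $P_a$ at a shared hub has a whole row in common with each strand of $P_b$ at this hub.}
This excludes (B3).

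Consider a walk of the form (B4). Its detour leads from $y$ to the next cell $y'$ of the same row. So the walk arises from two strands that meet in the middle mark by replacing one cell with $x$. If both strands belong to the same $P_a$, then $x$ lies on the one that does not contain $y$, by the definition of a $\rho$-step. Thus $x$ is repeated. If they belong to different paths, then the middle mark is a shared hub. By \eqref{block} the strands have at least two cells in common, and at most one of them was replaced. Again a vertex is repeated.

For (B5), fix $\rho$. A \emph{piece} is the union of the strands $\sigma$ and $\sigma+1$ of some $P_a$, as far as they exist, where $\sigma\equiv\rho\pmod5$. Both ends of every $\rho$-arc lie in one piece, every piece has at most one $\rho$-root, and distinct pieces of the same path are disjoint. It therefore suffices to show that two pieces of different paths that intersect have a common $\rho$-root.

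If they share a hub, then $\rho\in\{2,3,4\}$ and this hub is the root. Otherwise they share a cell of some row $(i,j)$, and both coordinates of its position are congruent to $\rho$ or $\rho+1$. These coordinates do not differ by $2$ or $3$. So $c^i=(1,1)$, and the position is one of $(3,3)$, $(3,4)$, $(4,3)$, $(4,4)$, $(4,5)$. In each case $\rho\in\{2,3,4\}$, and both pieces contain the shared hub $i$. This proves \eqref{nobad}.

Thus every $L$-path in $G$ is good. It shares an edge with some $P_a$, and so it equals $P_a$ by Lemma~\ref{meet}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
The construction of $L$ is effective, and the first statement is Lemma~\ref{real}. Given $G$, take $X$ from Lemma~\ref{hit}. All $L$-paths in $G-X$ are good. Let $U$ be a component of their nerve with at least two vertices. By Lemmas~\ref{meet}(a) and~\ref{runs}(a), there is a $K\in\cC$ such that every path $P$ of $U$ carries a name of $(K,\varphi(P))$ for some vertex $\varphi(P)$. Moreover, $\varphi$ maps edges to edges.

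In particular, $\varphi$ is injective on faces. By Lemma~\ref{meet}(b), a common vertex of three or more paths is a hub. By (c), there is an $i$ such that all these paths carry the letter $1$ at place $i$. Their images then lie in the face $W_i$ of $K$. This gives (U1).

Now let $S$ consist of $P$ and some of its neighbours, and let $\varphi(S)=W_i$ be a face. All paths in $S$ carry the letter $1$ at place $i$. By (c), they all contain hub $i$ of $P$. This gives (U2).
\end{proof}

\section{Necessity in Theorem~\ref{main}}

\begin{lemma}\label{nec}
For every regular language $L$, the function $f_L$ is superadditive and lower semicomputable.
\end{lemma}

\begin{proof}
Both $\nu_L$ and $\tau_L$ are additive under disjoint unions, so $f_L$ is superadditive. We have $f_L(k)\geq t$ if and only if some labelled graph $G$ satisfies $\nu_L(G)\leq k$ and $\tau_L(G)\geq t$. These two numbers can be computed from $G$, and the labelled graphs can be enumerated.
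\end{proof}

\section{Sufficiency in Theorem~\ref{main}}
By Theorem~\ref{univ}, we have to find a class of complexes in which $\theta$ is as large as $g(\alpha)$, while it is not much larger in any unfolding.

\subsection{Constructing complexes}
For fast-growing functions we use the following theorem. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.

\begin{theorem}[Bria\'nski, Davies and Walczak \cite{BDW}]\label{bdw}
Let $h:\N\to\N\cup\{\infty\}$ satisfy $h(1)=1$ and $h(k)\geq\binom{3k+1}{3}$ for $k\geq2$. There is a hereditary class of graphs such that, for every $k$, the supremum of the chromatic numbers of its members of clique number $k$ is $h(k)$.
\end{theorem}

For the other functions we need graphs without large independent sets whose small subgraphs are easy to colour. We find them by standard estimates for random graphs.

\begin{lemma}\label{random}
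Let $0<\varepsilon\leq1$ and $E\geq1$. There is an integer $M_0$ with the following property. For all $k,n\in\N$ with $k\leq n\leq Ek^{1/\varepsilon}$, there is a graph $F$ on $n$ vertices with $\alpha(F)\leq M_0k$ in which every subgraph on $s$ vertices has chromatic number at most $M_0\,q(s)$, where
\[
q(s)=\max\Bigl\{1,\ \frac nk\Bigl(\frac sn\Bigr)^{1-\varepsilon}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $d=n/k$. If $d$ is bounded in terms of $\varepsilon$ and $E$, the edgeless graph will do. So let $d$ be large. As $k\geq(d/E)^\varepsilon$, the number $p=(\log d)/k$ is at most $1/2$. Let $F$ be the random graph on $n$ vertices with edge probability $p$. Put
\[
s_0=\lfloor n(\log d)^{-2/\varepsilon}\rfloor,\qquad B=20/\varepsilon,\qquad \lambda(s)=\lceil Bq(s)\rceil.
\]
We show that each of the following three statements fails with probability less than $1/3$.

\claim{r1}{There is no independent set of size $4k$.}
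The expected number of such sets is at most $(ed/4)^{4k}e^{-2pk(4k-1)}\leq d^{\,2-4k}$.

\claim{r2}{Every set of $s$ vertices with $1\leq s\leq s_0$ spans fewer than $\lambda(s)s$ edges.}
Write $x=s/n$ and $\lambda=\lambda(s)$. Since $x^{\varepsilon/2}\leq1/\log d$, we have
\[
\frac{esp}{2\lambda}\leq\frac{e\,x^\varepsilon\log d}{2B}\leq\frac{x^{\varepsilon/2}}{10}.
\]
As $\lambda\geq20/\varepsilon$, the probability that \eqref{r2} fails for this $s$ is at most
\[
\Bigl(\frac ex\Bigr)^s\Bigl(\frac{esp}{2\lambda}\Bigr)^{\lambda s}\leq(e\cdot10^{-20})^s.
\]
The sum over all $s$ is less than $1/3$.

\claim{r3}{Every set of $s_0$ vertices contains an independent set of size more than $k/4$.}
Let $t=\lfloor2s_0/k\rfloor$. Since $d$ is large, we have $t\geq d^{3/4}$ and $t+1\leq3s_0/k$. From a set that violates \eqref{r3}, remove a maximal independent set $t$ times in succession. Each removed set has size at most $k/4$. At least $s_0/2$ vertices remain, and each of them has a neighbour in each removed set. The set and its partition can be chosen in at most $\binom n{s_0}(t+1)^{s_0}\leq(3ed)^{s_0}$ ways. A given vertex has no neighbour in a given set of size at most $k/4$ with probability at least $(1-p)^{k/4}\geq d^{-1/2}$. So \eqref{r3} fails with probability at most
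\[
(3ed)^{s_0}\exp(-d^{-1/2}\,t\,s_0/2)\leq\bigl(3ed\cdot\exp(-d^{1/4}/2)\bigr)^{s_0}<1/3.
\]

Fix a graph $F$ that satisfies all three statements, and consider $s$ of its vertices. While more than $s_0$ of them remain, remove an independent set given by \eqref{r3}. This uses at most $4s/k\leq4q(s)$ colours. By \eqref{r2}, every non-empty subgraph of the rest has a vertex of degree less than $2\lambda(s)$. Hence $2\lambda(s)\leq2(B+1)q(s)$ further colours suffice.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Lemma~\ref{nec}. Let $g$ be superadditive and lower semicomputable. Then $g$ is non-decreasing, $g(k)\geq k$, and
\begin{equation}\label{ratio}
\frac{g(j)}j\leq\frac{2g(k)}k\quad\text{for }j\leq k,
\end{equation}
because $g(k)\geq\lfloor k/j\rfloor g(j)$.

\medskip\noindent
(i) Choose an integer $D\geq2$ with $g(2k)\leq Dg(k)$ for all $k$, and let $\varepsilon=1/\log_2D$. Then
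\begin{equation}\label{doubling}
g(k)\leq D\,(k/j)^{1/\varepsilon}g(j)\quad\text{for }j\leq k.
\end{equation}
Put $E=Dg(1)$, take $M_0$ from Lemma~\ref{random}, and let $M=2EM_0$. We regard graphs as complexes with faces of size at most two. Let $\cC$ consist of the graphs $F$ such that for every non-empty $S\subseteq V(F)$ there is a $j\in\N$ with
\begin{equation}\label{class}
j\cdot\chi(F[S])\leq M\min\{|S|,g(j)\}.
\end{equation}
This class is recursively enumerable, since $g$ is lower semicomputable. Let $L$ be given by Theorem~\ref{univ}.

For the upper bound, let $U$ be an unfolding of some $F\in\cC$ with $s$ vertices and $\alpha(U)=r$. Let $S$ be its image in $F$, let $\chi=\chi(F[S])$, and take $j$ from \eqref{class}. By (U1), a colouring of $F[S]$ induces one of $U$, so $s\leq r\chi$. Thus $j\chi\leq Ms\leq Mr\chi$, which means that $j\leq Mr$. With \eqref{ratio} we obtain
\[
\theta(U)\leq s\leq r\chi\leq Mr\,\frac{g(j)}j\leq2g(Mr).
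\]
The bound $\theta(U)\leq2g(Mr)$ also holds if $U$ is a single vertex. Summing over the components in Theorem~\ref{univ} and using superadditivity, we get
\[
f_L(k)\leq20k+2g(Mk)=O(g(k)).
\]

For the lower bound, fix $k$ and let $n=g(k)$. By \eqref{doubling} we have $k\leq n\leq Ek^{1/\varepsilon}$. Let $F$ be the graph of Lemma~\ref{random}. We check that $F\in\cC$. Let $S$ be a set of $s\geq1$ vertices, and let $j$ be least with $g(j)\geq s$. Then $j\leq s$, $j\leq k$ and
\[
n\leq E\,(2k/j)^{1/\varepsilon}s.
\]
This is clear for $j=1$, and for $j\geq2$ it follows from \eqref{doubling} and $g(j-1)<s$. Hence $j\leq2Ek(s/n)^\varepsilon$. Together with $j\leq s$, this gives $j\,q(s)\leq2Es$. So $j\chi(F[S])\leq Ms$, which is \eqref{class}.

As $\alpha(F)\leq M_0k$ and $\theta(F)\geq n/2$, Theorem~\ref{univ} yields $f_L(M_0k)\geq g(k)/2$. Also $f_L(1)\geq1$, and $f_L$ is non-decreasing. By \eqref{doubling}, it follows that $f_L=\Omega(g)$.

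\medskip\noindent
(ii) The \emph{clique complex} of a graph has its cliques as faces. Let $\cC$ consist of the clique complexes of the graphs $F$ in which every non-empty induced subgraph $F'$ can be covered by at most $g(\alpha(F'))$ cliques. Again $\cC$ is recursively enumerable, uniformly in a program for $g$. Let $L$ be given by Theorem~\ref{univ}.

Apply Theorem~\ref{bdw} with $h(k)=g(k)$ for $k\geq2$. The complements of the graphs in the resulting class have their clique complexes in $\cC$. Hence $f_L(k)\geq g(k)$ for $k\geq2$.

Now let $\varphi$ make $U$ an unfolding of a member of $\cC$, the clique complex of $F$ say, and let $\alpha(U)=r$. Let $Z$ consist of a vertex $a$ of $U$ and all its neighbours. If two neighbours $b,b'$ of $a$ have equal or adjacent images, then $\{a,b,b'\}$ is a face by (U2). Together with (U1), this shows that $\varphi$ is an isomorphism from the graph of $U$ on $Z$ to an induced subgraph of $F$. So $Z$ can be covered by at most $g(r)$ cliques. By (U2), each of these cliques together with $a$ is a face of $U$.

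Letting $a$ range over a maximal independent set, we cover $V(U)$ by at most $r$ such sets $Z$. Therefore $\theta(U)\leq rg(r)$. Summing over the components in Theorem~\ref{univ} gives $f_L(k)\leq20k+kg(k)$.
\end{proof}

\section{Conclusion}
We now deduce the corollaries from the introduction. Note that the product of a superadditive function and a positive non-decreasing function is superadditive.

\begin{proof}[Proof of Corollary~\ref{undec}]
The $L$-paths have the \EPP\ if and only if for every $k$ there is a $t$ such that every $G$ satisfies $\nu_L(G)>k$ or $\tau_L(G)\leq t$. So the problem lies in $\Pi^0_3$.

Conversely, consider a statement $\forall j\,\exists t\,\forall r\;R(j,t,r)$ over $\N$, where $R$ is decidable. Let $t_j$ be the least $t$ such that $R(j,t,r)$ holds for all $r$, or $\infty$ if there is none. The inequality $t_j\geq t$ is witnessed by finitely many failures of $R$. Hence
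\[
g(k)=\binom{3k+1}3\max_{j\leq k}t_j
\]
is lower semicomputable and superadditive. By Theorem~\ref{main}(ii), we can compute a regular language $L$ such that $f_L$ is finite everywhere if and only if $g$ is. This happens exactly when the statement is true.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
If $\beta$ is left-computable, apply Theorem~\ref{main}(i) to $g(k)=k\lceil k^{\beta-1}\rceil$. Conversely, let $f_L=\Theta(k^\beta)$, and choose an integer $C$ with $f_L(k)\leq Ck^\beta$. Then
\[
\beta=\sup_{k\geq2}\frac{\log(f_L(k)/C)}{\log k},
\]
which is left-computable by Lemma~\ref{nec}.

For the last assertion, let $h(k)$ be the longest running time of a Turing machine with at most $k$ states that halts on the empty tape. This function is finite, non-decreasing and lower semicomputable, and it has no computable upper bound. Apply Theorem~\ref{main}(ii) to $g(k)=\binom{3k+1}3h(k)$.
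\end{proof}

\begin{proof}[Proof of Corollary~\ref{cong}]
Apply Theorem~\ref{univ} to the class of complexes whose faces have at most $c+1$ vertices. By (U1), the $L$-paths in $G-X$ together use each vertex at most $c+1$ times. Adding one vertex of each of them to $X$ gives a hitting set. So the $1/(c+1)$-integral property holds, with a linear bound.

On the other hand, realize the complex of all subsets of size at most $c+1$ of a set of size $m$. Any $c+1$ of the $L$-paths have a common vertex, while every hitting set has at least $m/(c+1)$ vertices. So the $1/c$-integral property fails.

Given a Turing machine, let $\cC$ be empty if the machine does not halt, and the class of all complexes if it does. In the first case Theorem~\ref{univ} gives $f_L(k)\leq21k$. In the second, the examples above are available for every $c$.
\end{proof}

The labels can be removed. For a class $\cH$ of unlabelled graphs, define $f_\cH$ like $f_L$, with the subgraphs that belong to $\cH$ in place of the $L$-paths.

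\begin{corollary}
For each language $L$ constructed in Theorem~\ref{univ}, there is a class $\cH$ of connected unlabelled graphs of bounded treewidth with
\[
f_L(k)\leq f_\cH(k)\leq f_L(k)+O(k).
\]
A monadic second-order sentence that defines $\cH$ can be computed from $L$. In particular, the \EPP\ is undecidable for such classes, and one of them has the property but no computable hitting set function.
\end{corollary}

\begin{proof}
For a labelled graph $G$, obtain $G^*$ by subdividing every edge once and attaching to every vertex a new odd cycle that shares only this vertex with the rest. The length of the cycle encodes the label, and also whether the vertex is an original or a subdividing one. The attached cycles are the only odd cycles of $G^*$. So if $P$ is a labelled path with at least one edge, the copies of $P^*$ in $G^*$ are exactly the graphs $Q^*$ for the copies $Q$ of $P$ in $G$.

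Call $P^*$ a \emph{link} if $P$ is a single edge. In $G^*$, two distinct links are disjoint or meet exactly in the cycle attached to a common end. Let $\cW$ be the finite set of unions of two intersecting links that are not subgraphs of any $G^*$. Let $\cH$ consist of $\cW$ and the graphs $P^*$ for all $L$-paths $P$. The latter have treewidth two. As $L$ is regular, $\cH$ is definable in monadic second-order logic.

The packing and covering numbers of $\cH$ in $G^*$ are $\nu_L(G)$ and $\tau_L(G)$, so $f_\cH\geq f_L$. Conversely, let a graph have at most $k$ disjoint members of $\cH$. Delete the $O(k)$ vertices of a maximal disjoint family of members of $\cW$. Any two remaining links meet as they do in a graph $G^*$, so the union of all of them is of the form $G^*$. It contains all remaining members of $\cH$, and $f_L(k)$ further vertices meet these.
\end{proof}

Two questions remain open. First, we do not know whether the factor $k$ and the cubic lower bound in Theorem~\ref{main}(ii) can be removed. Second, our $L$-paths are not $A$-paths, because bad paths end in vertices that lie in the interior of good paths. Is the \EPP\ still undecidable for regular constraints on $A$-paths? For weights in a finite Abelian group, Kwon and Yoo \cite{KY} show that it is decidable.

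\end{document}
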